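\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\operatorname{\bf E}}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\bn}{\{-1,1\}^n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dk}{d_{\mathrm K}}

\title{Deterministic Multiplicative Approximate Counting for\\ Degree-$2$ Polynomial Threshold Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
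We count the satisfying assignments of a degree-2 polynomial threshold function deterministically and with small \emph{relative} error, in a range where they may form an exponentially small fraction of the cube. Let $p$ have mean $0$, variance $1$ and matrix $A$, and put $r=1/\|A\|^2$. For $0\le t\le c\sqrt r$ our algorithm estimates
\[
\Pr_{x\sim\bn}[p(x)\ge t]
\]
with relative error $O((1+t)/\sqrt r)$, and always within a constant factor. It runs in time $n^{O(\log\log n)}$. It runs in polynomial time if $t\le \sqrt r/\log^{\alpha}n$ for a fixed $\alpha>0$, or if all influences of $p$ are polylogarithmically smaller than $\|A\|^2$. The range of $t$ is optimal up to the constant $c$, unless NP has algorithms of comparable speed.

The main step is a deterministic $(1\pm\eps)$-approximation of $\E[\exp(x^TJx/2)]$, the zero-field Ising partition function, in time $(n/\eps)^{O(\log\log(n/\eps))}$. It applies to every symmetric $J$, dense or sparse and with arbitrary signs, whose spectrum lies in an interval of fixed length less than $1$. Beyond length $1$ the problem is NP-hard. For matrices with small influences the algorithm is fully polynomial.
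\end{abstract}

\section{Introduction}

A \emph{degree-$2$ polynomial threshold function} (PTF) accepts a point $x\in\bn$ when a given quadratic polynomial $p(x)$ reaches a given threshold. Counting the accepted points includes counting the large cuts of a weighted graph. It is the next case after knapsack counting, which has a deterministic fully polynomial multiplicative approximation scheme \cite{GKMSVV11}.

In degree two, work on derandomization has concentrated on additive error. Pseudorandom generators give algorithms whose exponent depends on the error $\eps$ \cite{MZ13,KR18}. De, Diakonikolas and Servedio \cite{DDS13} achieved time $\poly(n,2^{\poly(1/\eps)})$, and time $\poly(n,1/\eps)$ for regular polynomials; see \cite{DS14,ST21} for higher degrees. There is a good reason for this focus: deciding whether any point is accepted is NP-hard. But an additive guarantee is silent about events of probability below $\eps$. A threshold $t$ standard deviations above the mean is often reached with probability $e^{-\Theta(t^2)}$, so even random sampling fails once $t\gg\sqrt{\log n}$. We ask how far into the tail one can count deterministically.

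Tails are governed by the moment generating function. For a quadratic form this is $Z(J)=\E[\exp(x^TJx/2)]$, the partition function of a zero-field Ising model. For randomized algorithms there is a sharp boundary in terms of the \emph{spectral width} $w(J)=\lambda_{\max}(J)-\lambda_{\min}(J)$. Glauber dynamics mixes rapidly below width $1$ \cite{EKZ22,AJKPV22}, following \cite{BB19}. Above width $1$ approximation is NP-hard \cite{GKK24}; see \cite{GSV26} for the critical window.

The published deterministic algorithms that we know of need further assumptions. Barvinok's interpolation method \cite{Bar16} gives quasipolynomial time when the absolute row sums of $J$ are small, and polynomial time if the degree is also bounded \cite{PR17}. Yin and Zhang \cite{YZ26} recently removed the degree bound in the tree-uniqueness regime. Yi \cite{Yi26} obtained polynomial time for entries of size $O(1/n)$ under a one-sided spectral condition. Montanari and Ren \cite{MR26} treat the free energy per site under the spectral condition when the absolute row sums are bounded. There are also algorithms for \emph{random} Gaussian matrices; see \cite[Section~1.2]{YZ26}. A worst-case matrix of width below $1$ can have absolute row sums of order $\sqrt n$, and none of these results covers it.

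\subsection{Our contributions.}

Multiplying the linear terms of a multilinear quadratic by a new variable $x_0$ does not change its distribution, as the substitution $x\mapsto x_0x$ shows. We therefore write
\[
p(x)=\E[p]+\tfrac12x^TAx
\]
with $A$ symmetric and zero on the diagonal. Let $\|A\|$ be the operator norm, and define
\[
r=\Var(p)/\|A\|^2,\qquad \Inf_i(p)=\textstyle\sum_jA_{ij}^2 .
\]
The parameter $r$ lies between $1/2$ and $n/2$. It is the quantity that controls the central limit theorem in \cite{DDS13}. Our first result says that it also controls how far multiplicative counting is possible.

\begin{theorem}[Multiplicative counting of degree-2 PTFs, informal statement]\label{thm:count-informal}
There are a constant $c>0$ and a deterministic algorithm which, given $p$ and a threshold $\theta=\E[p]+t\sqrt{\Var(p)}$ with $0\le t\le c\sqrt r$, estimates $\Pr[p(x)\ge\theta]$ with relative error $O((1+t)/\sqrt r)$, and always within a constant factor. The running time is $n^{O(\log\log n)}$. It is $\poly(n)$ if $t\le\sqrt r/\log^\alpha n$ for a fixed $\alpha>0$.
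\end{theorem}

For $r=\Theta(n)$ we thus count events of probability $2^{-\Omega(n)}$ in almost polynomial time. In polynomial time we count events of probability $2^{-n/\log^{0.01}n}$, with relative error $o(1)$. In the other direction, for $t\le3\sqrt r$ it is NP-hard to decide whether the probability is zero (Appendix~\ref{app:hard}).

Theorem~\ref{thm:count-informal} follows from an approximation scheme that reaches the NP-hardness threshold.

\begin{theorem}[Moment generating functions, informal statement]\label{thm:mgf-informal}
Fix $\gamma>0$. There is a deterministic algorithm which, given $\eps>0$ and any real symmetric $J$ with $w(J)\le1-\gamma$, computes $Z(J)$ within a factor $1\pm\eps$ in time $(n/\eps)^{O(\log\log(n/\eps))}$.
\end{theorem}

As in the additive setting, small influences lead to a fully polynomial running time.

\begin{theorem}[Regular polynomials, informal statement]\label{thm:regular-informal}
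If $\sum_{j\ne i}J_{ij}^2\le\log^{-15}(n/\eps)$ for all $i$, the algorithm of Theorem~\ref{thm:mgf-informal} runs in time $\poly(n,1/\eps)$. If $\max_i\Inf_i(p)\le\|A\|^2/\log^{16}n$, the algorithm of Theorem~\ref{thm:count-informal} runs in time $\poly(n)$ for the whole range of $t$.
\end{theorem}

This allows a dense matrix to have entries of size $1/(\sqrt n\log^8(n/\eps))$, compared with $O(1/n)$ in \cite{Yi26}. Our spectral condition, however, is two-sided.

\medskip\noindent{\bf Discussion.}
The results fall short of a complete answer in three ways.
\begin{itemize}
\item We do not remove the $\log\log$ from the exponent for general matrices.
\item A linear term is handled only by adding $x_0$, so its Euclidean norm counts toward $\|A\|$.
\item The relative error in Theorem~\ref{thm:count-informal} is set by the instance. It is at most $\eps$ when $r\ge C(1+t)^2/\eps^2$. For $p=\sum_ix_{2i-1}x_{2i}$ the tail probability jumps by a relative amount of order $(1+t)/\sqrt r$, so doing better requires arithmetic information about $p$.
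\end{itemize}

\subsection{Techniques.}

We use interpolation \cite{Bar16}. The function $\log Z(zJ)$ is holomorphic on a disc of radius greater than $1$, so its first $K=O(\log(n/\eps))$ Taylor coefficients determine $\log Z(J)$ to within $\eps$. We derive the zero-free disc from a convolution theorem of Ruscheweyh \cite{Rus77}, replacing Gaussian variables by signs one at a time.

Computing these coefficients exactly by direct expansion costs $n^{O(K)}$. \emph{Our main technical contribution is to approximate them, to additive error $\delta$, in time $K^{O(K)}\poly(n,1/\delta)$.} The $k$-th coefficient is a combination of $k^{O(k)}$ sums over closed walks, each with a prescribed pattern of repeated vertices. There are two obstacles to evaluating such a sum. The pattern may have treewidth $\Omega(k)$, which makes dynamic programming too slow. Also, the absolute values of the terms may add up to $n^{\Omega(k)}$ while the sum is at most $n$, which rules out sparsifying the set of walks.

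We traverse the walk and record in a register every vertex that must be visited again. Each step is a contraction of a Hilbert space, a viewpoint that Mingo and Speicher \cite{MS12} used to bound such sums. The space is huge, but the test that two vertices are equal is an average of products of signs. As a result the current vector is always an average of simple vectors of norm at most $1$, whose inner products are computable in polynomial time. After each step we greedily replace the average by a short one.

The greedy step is the deterministic form of Maurey's lemma \cite{Pis81}. The closest earlier use of it is by Yin and Zhang \cite{YZ26}, who compress sums of products along walks in the $L^2$ norm of a Markov chain, under a bound on absolute row sums. Working with registers is what allows us to keep the cancellations and use only the operator norm.

To pass from $Z$ to counting we use exponential tilting, as in Bahadur and Rao \cite{BR60}. The zero-free disc provides the Berry--Esseen bound that this requires.

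\subsection{Organization.}
Section~\ref{sec:mgf} gives the algorithm for the moment generating function, and Section~\ref{sec:count} the counting algorithm. The classical results we use are stated in Appendix~\ref{app:background}. Appendix~\ref{app:hard} records the hardness results.

\section{Deterministic approximation of the moment generating function}\label{sec:mgf}

\subsection{Setup and plan.}

Fix $\gamma\in(0,1/2]$. All implicit constants may depend on $\gamma$. Let $J$ be a symmetric matrix with $b$-bit rational entries and $w(J)\le1-\gamma$. We may assume that the diagonal is zero. Indeed, the diagonal only multiplies $Z$ by $e^{\mathrm{tr}(J)/2}$, and we comment on its effect on the width at the end of Section~\ref{sec:together}. With zero diagonal we have $\|J\|\le w(J)\le1$. Write
\[
H(x)=\tfrac12x^TJx,\quad v=\Var(H)=\tfrac12\|J\|_F^2\le n/2,\quad \tau=\max_i\textstyle\sum_jJ_{ij}^2,
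\]
\[
\Lambda(z)=\log\E[e^{zH}]=\textstyle\sum_{k\ge2}a_kz^k .
\]
For real $\beta$, let $\mu_\beta$ be the distribution on $\bn$ proportional to $e^{\beta H}$. Under $\mu_\beta$ the mean and variance of $H$ are $\Lambda'(\beta)$ and $\Lambda''(\beta)$. We may assume throughout that $n$ exceeds any given constant, since otherwise we can enumerate the cube.

The first stage of the analysis (Section~\ref{sec:first}) shows that the $a_k$ decay geometrically. The second stage (Section~\ref{sec:second}) writes $a_k$ in terms of walk sums. We begin with the routine that evaluates them.

\subsection{An algorithmic primitive: closed walks with repeated vertices.}

For a partition $P$ of $[k]$, define
\[
W(P)=\sum_{\substack{j:[k]\to[n]\\ j\text{ constant on the blocks of }P}}J_{j_1j_2}J_{j_2j_3}\cdots J_{j_kj_1}.
\]
Different blocks are allowed to receive the same value. The \emph{excess} of $P$ is $s(P)=k-|P|$.

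\begin{theorem}\label{thm:primitive}
Let $J$ be real symmetric with $\|J\|\le1$. There is a deterministic algorithm which, given $J$, $P$ and $\delta>0$, computes $W(P)$ to within $\pm\delta$ in time $\poly(n,k,b,1/\delta)$. Moreover $|W(P)|\le n\,\tau^{s(P)/2}$.
\end{theorem}

\subsubsection{The walk as a product of contractions.}

Call $(a,a')$ a \emph{link} if $a<a'$ are consecutive elements of a block of $P$. There are $s(P)$ links, and $j$ is constant on blocks exactly when $j_a=j_{a'}$ for every link. Let
\[
O_l=\{a\le l:\ (a,a')\text{ is a link for some }a'>l\},
\]
and let $\mathcal H_l$ be the Euclidean space of real functions $\psi(j,y)$ with $j\in[n]$ and $y\in[n]^{O_l}$. We think of $j$ as the current vertex and of $y_a$ as a register.

Fix a starting vertex $u$. Define $\psi_l(j,y)$ as the sum of $\prod_{a<l}J_{j_aj_{a+1}}$ over all $(j_1,\dots,j_l)$ such that
\begin{equation}\label{eq:boundary}
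j_1=u,\qquad j_l=j,\qquad j_a=y_a\ \ (a\in O_l),
\end{equation}
and such that $j_a=j_{a'}$ for every link with $a'\le l$. Then $\|\psi_1\|=1$. Since $O_k=\emptyset$, the contribution of $j_1=u$ to $W(P)$ is $\langle Je_u,\psi_k\rangle$.

For $l\ge2$ we have $\psi_l=M_l\psi_{l-1}$, where $M_l$ performs these operations in order.
\begin{itemize}
\item \emph{Move:} replace $\psi(j,y)$ by $\sum_iJ_{ij}\psi(i,y)$.
\item \emph{Close,} if $(a,l)$ is a link: set $y_a=j$ and remove the register $y_a$.
\item \emph{Open,} if $l\in O_l$: add a register $y_l$ and multiply by $\one[y_l=j]$.
\end{itemize}
Move has norm at most $1$, Close restricts to a subset of the coordinates, and Open is an isometry. Hence $\|M_l\|\le1$.

Move followed by Close has norm at most $\sqrt\tau$. To see this, let $y'$ denote the remaining registers. By Cauchy--Schwarz,
\[
\sum_{j,y'}\Big(\sum_iJ_{ij}\,\psi(i,y',y_a=j)\Big)^2\le\tau\sum_{j,y',i}\psi(i,y',y_a=j)^2=\tau\|\psi\|^2 .
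\]
So $\|\psi_k\|\le\tau^{s(P)/2}$. Summing over $u$ gives the bound on $|W(P)|$.

\subsubsection{Atoms and compression.}

Let $D=(D_1,\dots,D_l)$ be a sequence of sign vectors in $\bn$. The \emph{atom} $\phi_D\in\mathcal H_l$ is defined by
\[
\phi_D(j,y)=\sum\ \prod_{a<l}J_{j_aj_{a+1}}\prod_{a\le l}D_a(j_a),
\]
where the sum is over all $(j_1,\dots,j_l)$ satisfying (\ref{eq:boundary}), with no link constraints. An atom is stored as its $nl$ signs. Note that $\psi_1$ is an atom.

\begin{claim}\label{clm:atoms}
(a) Every atom has norm at most $1$.
(b) The inner product of two atoms can be computed exactly in time $\poly(n,k,b)$.
(c) If $\phi\in\mathcal H_{l-1}$ is an atom, then $M_l\phi$ is the average of a list of at most $2n$ atoms, computable in polynomial time. The length of the list depends only on $n$, $P$ and $l$.
\end{claim}

\begin{proof}
(a) An atom is obtained from $e_u$ by Move operations, multiplications by signs, and Open operations at the times in $O_l$.

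(b) Regard the $D_a$ as diagonal matrices. Set $X_1=D_1e_ue_u^TD_1'$ and
\[
X_a=\Pi_a\big(D_aJX_{a-1}JD'_a\big)\qquad(2\le a\le l),
\]
where $\Pi_a$ sets the off-diagonal entries to zero if $a\in O_l$ and does nothing otherwise. By induction, $X_a(i,i')$ is the total weight of the pairs of walks on $a$ vertices that start at $u$, end at $i$ and $i'$, and agree at all times in $O_l\cap[a]$. Thus $\langle\phi_D,\phi_{D'}\rangle=\mathrm{tr}(X_l)$.

(c) If no link ends at $l$, then $M_l\phi_D$ is the atom obtained by appending the all-ones vector to $D$. Now let $(a,l)$ be a link. Take a Hadamard matrix of order $n'$ with $n\le n'<2n$, and let $\chi$ be a uniformly random row restricted to the first $n$ columns. Then $\E_\chi[\chi(i)\chi(j)]=\one[i=j]$. So Close maps $\psi$ to
\[
\E_\chi\Big[\chi(j)\sum_{y_a}\chi(y_a)\,\psi(j,y)\Big].
\]
For an atom, summing the register $y_a$ against $\chi$ removes the constraint $j_a=y_a$ and inserts the factor $\chi(j_a)$. Hence $M_l\phi_D$ is the average over $\chi$ of the atoms obtained from $D$ by replacing $D_a$ with the entrywise product $\chi D_a$ and appending $D_l=\chi$.
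\end{proof}

\begin{claim}\label{clm:greedy}
Given a list of atoms with average $\bar\phi$ and an integer $N$, we can find $N$ atoms, allowing repetition, whose average is within $N^{-1/2}$ of $\bar\phi$. The time is polynomial in $n,k,b,N$ and the length of the list.
\end{claim}

\begin{proof}
Start with $U=0$. Repeat $N$ times: choose the atom $\phi$ in the list that minimizes $\|U+\phi-\bar\phi\|^2$, and add $\phi-\bar\phi$ to $U$. These norms can be computed by Claim~\ref{clm:atoms}(b). For a uniformly random $\phi$ in the list,
\[
\E\|U+\phi-\bar\phi\|^2=\|U\|^2+\E\|\phi-\bar\phi\|^2\le\|U\|^2+1 .
\]
So at the end $\|U\|^2\le N$, and $U/N$ is the difference of the two averages.
\end{proof}

\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
{\tt Walk-Sum}$(J,P,\delta)$

\smallskip
Set $N=\lceil(nk/\delta)^2\rceil$. For each $u\in[n]$:
\begin{enumerate}
\item Let $\tilde\psi_1=\psi_1$.
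\item For $l=2,\dots,k$: write $M_l\tilde\psi_{l-1}$ as an average of at most $2nN$ atoms by Claim~\ref{clm:atoms}(c), and compress it to an average $\tilde\psi_l$ of $N$ atoms by Claim~\ref{clm:greedy}.
\item Compute $W_u=\langle Je_u,\tilde\psi_k\rangle$.
\end{enumerate}
{\bf Output} $\sum_uW_u$.
\end{minipage}}

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:primitive}.}
Since $\|M_l\|\le1$,
\[
\|\tilde\psi_l-\psi_l\|\le\|\tilde\psi_{l-1}-\psi_{l-1}\|+N^{-1/2}.
\]
Each $W_u$ therefore has error at most $k/\sqrt N\le\delta/n$. In Step~3 there are no registers, so every atom is an explicit vector in $\R^n$. Only sign vectors are carried from one iteration to the next. Thus all arithmetic is exact, on rationals of polynomial length. \qed

\subsection{The first stage: decay of the coefficients.}\label{sec:first}

\begin{proposition}\label{prop:zero}
If $M$ is complex symmetric and $\|M\|<1/2$, then $\E_{x\sim\bn}[\exp(x^TMx/2)]\neq0$.
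\end{proposition}

\begin{proof}
Choose $\rho\in(0,1)$ with $\|M\|\le\rho/2$. On the open unit polydisc $\D^n$, define
\[
F_0(u)=\det\big(I-(2/\rho)\,\mathrm{diag}(u)M\big)^{-1/2},\qquad F_0(0)=1 .
\]
The determinant does not vanish there. As a function of a single variable $u_j$ it is affine, so it is a nonzero multiple of $1-\zeta u_j$ with $|\zeta|\le1$. Consequently
\begin{equation}\label{eq:star}
\Re\frac{u_j\partial_jF_0}{F_0}=\frac12\Re\frac{\zeta u_j}{1-\zeta u_j}\ge-\frac14 .
\end{equation}

Let $m_\alpha$ be the coefficient of $\prod_jx_j^{2\alpha_j}$ in $\exp(x^TMx/2)$. For small positive $u_j$, the value $F_0(u)$ is the expectation of $\exp(x^TMx/2)$ when the $x_j$ are independent centered Gaussians of variance $2u_j/\rho$. Integrating term by term gives
\[
F_0(u)=\sum_\alpha m_\alpha\prod_j2^{\alpha_j}(2\alpha_j-1)!!\,(u_j/\rho)^{\alpha_j}.
\]

Let $\varphi(u)=\sum_{a\ge0}u^a/(2^a(2a-1)!!)$, with $(-1)!!=1$. Let $F_i$ be the coefficientwise product $\varphi*F_{i-1}$, taken in the variable $u_i$. The coefficients of $\varphi$ lie in $[0,1]$, so $F_i$ is holomorphic on $\D^n$. The $a$-th coefficient of $(1-u)^{-1/2}$ is $(2a-1)!!/(2^aa!)$, so
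\[
\varphi*(1-u)^{-1/2}=e^{u/4}.
\]
This function belongs to the class $\mathcal G$ of Theorem~\ref{thm:rus}, so that theorem applies to $\varphi$.

We claim that $F_i$ has no zeros and satisfies $\Re(u_j\partial_jF_i/F_i)\ge-1/4$ for all $j>i$. For $i=0$ this is (\ref{eq:star}). Assume it for $i-1$, and fix all variables except $u_i$. Then $F_{i-1}\in\mathcal G$, so $F_i\ne0$. For $j>i$, put $h=u_j\partial_jF_{i-1}/F_{i-1}$. Since $u_j\partial_j$ commutes with the product in $u_i$,
\[
\frac{u_j\partial_jF_i}{F_i}=\frac{\varphi*(hF_{i-1})}{\varphi*F_{i-1}} .
\]
By Theorem~\ref{thm:rus} this lies in the closed convex hull of the values of $h$. Its real part is therefore at least $-1/4$, which proves the claim.

Finally, $F_n(\rho,\dots,\rho)=\sum_\alpha m_\alpha=\E[\exp(x^TMx/2)]$.
\end{proof}

Put $R=1+\gamma/2$. We also need two estimates on the real axis. The auxiliary Gaussian field in their proof is the one used in \cite{BB19}.

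\begin{lemma}\label{lem:real}
There is $c_0=c_0(\gamma)>0$ such that $\Lambda(\beta)\le2v/\gamma$ and $\Lambda''(\beta)\ge c_0v$ for all $\beta\in[-R,R]$.
\end{lemma}

\begin{proof}
Let $B=\beta J-\lambda_{\min}(\beta J)I$. Then $0\preceq B\preceq(1-\gamma/2)I$, and $\mu_\beta(x)$ is proportional to $\exp(x^TBx/2)$. Draw $x\sim\mu_\beta$ and an independent $g\sim\mathcal N(0,1)^n$, and set
\[
y=B^{1/2}x+g,\qquad h=B^{1/2}y .
\]
The joint density of $(x,y)$ is proportional to $\exp(-|y|^2/2+\langle h,x\rangle)$. So given $y$, the $x_i$ are independent with means $\tanh h_i$. Moreover $y$ has a density $e^{-V}$ with $\nabla^2V\succeq I-B\succeq(\gamma/2)I$.

For a unit vector $a$, the map $y\mapsto\sum_ia_i\tanh h_i$ is $\|B\|^{1/2}$-Lipschitz. Also $\E[x]=0$ by symmetry. The law of total variance and Fact~\ref{fact:bl} give
\begin{equation}\label{eq:cov}
\E\langle a,x\rangle^2\le1+\frac{1-\gamma/2}{\gamma/2}=\frac2\gamma .
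\end{equation}

Given the other coordinates of $x$, the mean of $x_i$ is $\tanh(\beta(Jx)_i)$. Hence, by (\ref{eq:cov}),
\[
|\Lambda'(\beta)|=\Big|\frac12\sum_i\E\big[(Jx)_i\tanh(\beta(Jx)_i)\big]\Big|\le\frac{|\beta|}2\sum_i\E(Jx)_i^2\le\frac{2|\beta|v}\gamma .
\]
Integrating gives $\Lambda(\beta)\le R^2v/\gamma\le2v/\gamma$.

For the second bound, expand $H$ in the variables $x_i-\tanh h_i$, which are independent and centered given $y$. Keeping only the quadratic terms,
\[
\Lambda''(\beta)\ge\E\big[\Var(H\mid y)\big]\ge\sum_{i<j}J_{ij}^2\,\E\big[\mathrm{sech}^2h_i\ \mathrm{sech}^2h_j\big].
\]
Since $h=Bx+B^{1/2}g$, inequality (\ref{eq:cov}) gives $\E[h_i^2]\le3/\gamma$. By Markov's inequality, $h_i^2$ and $h_j^2$ are both at most $12/\gamma$ with probability at least $1/2$. The bound follows because $v=\sum_{i<j}J_{ij}^2$.
\end{proof}

\begin{corollary}\label{cor:decay}
$\Lambda$ is holomorphic on a neighborhood of $\{|z|\le R\}$, and $|a_k|\le4v/(\gamma R^k)$ for all $k$. In particular, the first four derivatives of $\Lambda$ are $O(v)$ on $\{|z|\le1+\gamma/4\}$.
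\end{corollary}

\begin{proof}
Let $\lambda$ be the midpoint of the spectrum of $J$. For $|z|\le R$ we have $\|z(J-\lambda I)\|\le R(1-\gamma)/2<1/2$. Subtracting $\lambda I$ multiplies $\E[e^{zH}]$ by a nonzero factor, so $\E[e^{zH}]\neq0$ by Proposition~\ref{prop:zero}. Next, $\Re\Lambda(z)\le\Lambda(\Re z)\le2v/\gamma$ by Lemma~\ref{lem:real}. Now apply Fact~\ref{fact:cara}.
\end{proof}

\subsection{The second stage: coefficients as walk sums.}\label{sec:second}

Let $\kappa_m$ be the $m$-th cumulant of a uniform sign. Then $\kappa_2=1$ and the odd cumulants vanish. Also $|\kappa_m|\le m!$, by Cauchy's estimate for $\log\cosh$ on the unit circle.

For a partition $P$ of $[k]$, let $G_P$ be the multigraph obtained from the $k$-cycle by identifying the vertices in each block. Its edges are labeled, and loops are allowed. An \emph{Euler tour} is an ordering and orientation of the edges in which each edge ends where the cyclically next one begins. Let $e(P)\ge1$ be the number of Euler tours of $G_P$, and set
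\[
\omega(P)=\frac1{e(P)}\prod_{S\in P}\kappa_{2|S|}.
\]

\begin{lemma}\label{lem:expansion}
We have $a_k=\sum_P\omega(P)W(P)$, where $P$ ranges over the partitions of $[k]$. There are at most $k^{2s}$ partitions of excess $s$. Each has $|\omega(P)|\le(2k)^{4s}$, and they can be listed together with their weights in time $(2k)^{O(s+1)}$.
\end{lemma}

\begin{proof}
The $k$-th cumulant of $H$ is $k!\,a_k$. Expand it by multilinearity. This gives $k$ labeled edges, each carrying an entry of $J$ and a variable at each of its two ends.

The joint cumulant of $x_{i_1},\dots,x_{i_m}$ is $\kappa_m$ if all the indices agree, and is zero otherwise. By Fact~\ref{fact:ls},
\[
k!\,a_k=2^{-k}\sum_\pi\ \prod_{S\in\pi}\kappa_{|S|}\ \sum_{j:\pi\to[n]}\ \prod_{\text{edges }\{S,S'\}}J_{j(S)j(S')} .
\]
Here $\pi$ ranges over the partitions of the $2k$ ends into blocks of even size for which the multigraph with vertex set $\pi$ is connected.

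Every such multigraph has an Euler tour. Divide the term of $\pi$ equally among its tours. A pair consisting of $\pi$ and a tour is the same as an ordering and orientation of the $k$ edges, together with a partition $P$ of the $k$ junctions between consecutive edges. There are $2^kk!$ orderings and orientations, and for each of them $P$ contributes $\omega(P)W(P)$. This proves the formula.

A partition of excess $s$ is determined by its $s$ links, which gives the count. A block of size $m\ge2$ has $|\kappa_{2m}|\le(2k)^{2m}\le(2k)^{4(m-1)}$, which gives the bound on $\omega$. To compute $e(P)$, enumerate all ways of pairing the ends at every vertex. There are $\prod_S(2|S|-1)!!\le(2k)^s$ of them. The number of pairings that form a single closed trail, multiplied by $2k$, is $e(P)$.
\end{proof}

\subsection{Putting it all together.}\label{sec:together}

\begin{theorem}\label{thm:mgf}
Let $\beta_0\in(0,1]$, $\eps\in(0,1/2)$ and $L=\log(n/\eps)$. A deterministic algorithm outputs a polynomial $\tilde\Lambda$ such that $\tilde\Lambda,\tilde\Lambda',\tilde\Lambda''$ are within $\eps$ of $\Lambda,\Lambda',\Lambda''$ on $[0,\beta_0]$. Its running time is
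\[
\poly(b)\cdot(n/\eps)^{O(1+\log L/\log(2/\beta_0))}.
\]
If $\tau\le L^{-15}$, the running time is $\poly(n,b,1/\eps)$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:decay}, truncating the series after degree $K\ge2$ changes $\Lambda$ and its first two derivatives on $[0,\beta_0]$ by at most
\[
\sum_{k>K}k^2|a_k|\beta_0^{k-2}=O(n)\cdot\Big(\frac{\beta_0}{1+\gamma/4}\Big)^{K-1}.
\]
This is at most $\eps/2$ for some $K=O(1+L/\log(2/\beta_0))$. It remains to compute $a_2,\dots,a_K$, each to within $\eps/(2K^3)$.

Use Lemma~\ref{lem:expansion}, and call {\tt Walk-Sum} on every partition with $\delta=\eps/(2K)^{7K+4}$. The total time is $K^{O(K)}\poly(n,b,1/\eps)$. Since $\log K=O(\log L)$, this is the claimed bound.

Now suppose $\tau\le L^{-15}$. Take $K=\Theta(L)$, which suffices for every $\beta_0$. As $L$ exceeds a large constant, $\sqrt\tau\le(2K)^{-7}$. By Lemma~\ref{lem:expansion} and the bound in Theorem~\ref{thm:primitive}, the partitions of excess greater than $s_0$ contribute at most
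\[
n\sum_{s>s_0}(2K)^{6s}\tau^{s/2}\le n(2K)^{-s_0}
\]
to each $a_k$. This is at most $\eps/(4K^3)$ for some $s_0=O(L/\log K)$. We evaluate only the remaining partitions. Their number, their weights and the required $1/\delta$ are all at most $K^{O(s_0)}/\eps=\poly(n/\eps)$.
\end{proof}

Taking $\beta_0=1$ and returning $\exp(\tilde\Lambda(1))$ proves Theorem~\ref{thm:mgf-informal} and the first part of Theorem~\ref{thm:regular-informal} for matrices with zero diagonal.

Suppose now that the input $J^\circ$ has width at most $1-\gamma$ and a nonzero diagonal. Let $J$ be its off-diagonal part. The width of $J$ may be larger than that of $J^\circ$, but the argument is unaffected. In Lemma~\ref{lem:real} and Corollary~\ref{cor:decay}, the width is used only to form $B$ and $J-\lambda I$. We can form both from $J^\circ$ instead, since a diagonal matrix contributes a constant on the cube. The only other property used is $\|J\|\le1$. It holds because the diagonal entries of $J^\circ$ lie between its extreme eigenvalues, so that $\|J\|\le w(J^\circ)$.

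\section{Deterministic multiplicative counting over $\bn$}\label{sec:count}

We keep the notation of Section~\ref{sec:mgf} and assume in addition that $w(J)\ge1/4$. This is only a normalization. It gives $v\ge\|J\|^2/2\ge1/128$.

\begin{theorem}\label{thm:count}
Let $T$ be a $b$-bit rational with $0\le T\le\Lambda'(1)$. Put $t=T/\sqrt v$ and $q=\Pr_{x\sim\bn}[H(x)\ge T]$. A deterministic algorithm outputs $\tilde q$ with
\[
q/\tilde q=\Theta(1)\qquad\text{and}\qquad |q/\tilde q-1|=O\big((1+t)/\sqrt v\big).
\]
Its running time is $\poly(b)\cdot n^{O(1+\log\log n/\log(2+\sqrt v/t))}$, where the fraction is read as $0$ if $t=0$. If $\tau\le\log^{-16}n$, the running time is $\poly(n,b)$.
\end{theorem}

The range of $T$ consists of all thresholds up to the mean of $H$ under a tilt of width $1-\gamma$. We first show that these tilted distributions are close to Gaussian in the Kolmogorov distance $\dk$.

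\begin{lemma}\label{lem:be}
Let $\beta\in[0,1]$ and $\sigma^2=\Lambda''(\beta)$, and let $X=H-\Lambda'(\beta)$ under $\mu_\beta$. Then $\sigma^2=\Theta(v)$ and $\dk(X,\mathcal N(0,\sigma^2))=O(1/\sqrt v)$.
\end{lemma}

\begin{proof}
The variance estimate follows from Lemma~\ref{lem:real} and Corollary~\ref{cor:decay}. The corollary also gives, for $|\xi|\le\gamma/4$,
\[
\E[e^{i\xi X}]=\exp\big(\Lambda(\beta+i\xi)-\Lambda(\beta)-i\xi\Lambda'(\beta)\big)=\exp\big(-\sigma^2\xi^2/2+O(v|\xi|^3)\big).
\]
There is a constant $\xi_0>0$ such that the error term is at most $\sigma^2\xi^2/4$ when $|\xi|\le\xi_0$. On that interval,
\[
\big|\E[e^{i\xi X}]-e^{-\sigma^2\xi^2/2}\big|=O(v|\xi|^3)\,e^{-\sigma^2\xi^2/4}.
\]
Fact~\ref{fact:esseen} now bounds the distance by $O(v/\sigma^3+1/\sigma)=O(1/\sqrt v)$.
\end{proof}

For $z\ge0$, let
\[
m(z)=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-zy-y^2/2}\,dy=\Theta\Big(\frac1{1+z}\Big).
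\]
The function $m(z)$ decreases and $z\,m(z)$ increases. So a relative error in $z$ causes at most the same relative error in $m(z)$.

\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
{\tt Count-Tail}$(J,T)$
\begin{enumerate}
\item Set $\beta_0=\min\{1,\max\{T/(c_0v),1/n\}\}$. Compute $\tilde\Lambda$ by Theorem~\ref{thm:mgf} with $\eps=1/(4n)$.
\item Among the multiples of $n^{-3}$ in $[0,\beta_0]$, choose $\beta$ to minimize $|\tilde\Lambda'(\beta)-T|$.
\item {\bf Output} $\tilde q=\exp\big(\tilde\Lambda(\beta)-\beta T\big)\cdot m\big(\beta\,\tilde\Lambda''(\beta)^{1/2}\big)$, evaluated to relative error $1/n$.
\end{enumerate}
\end{minipage}}

\subsection{Proof of Theorem~\ref{thm:count}.}

\noindent{\bf Running time.} We have
\[
\log(2/\beta_0)=\Omega\big(\min\{\log n,\log(2+\sqrt v/t)\}\big),
\]
so both bounds follow from Theorem~\ref{thm:mgf}.

\medskip\noindent{\bf Correctness.} Since $\Lambda'(0)=0$, $\Lambda''\ge c_0v$ and $T\le\Lambda'(1)$, the equation $\Lambda'=T$ has a root in $[0,\beta_0]$. Since $\Lambda''=O(n)$, the value chosen in Step~2 satisfies $|\Lambda'(\beta)-T|\le1/n$.

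Let $\sigma^2=\Lambda''(\beta)$, and let $Y=H-T$ under $\mu_\beta$. By Lemma~\ref{lem:be} there is a constant $C_1$ with
\[
\dk(Y,\mathcal N(0,\sigma^2))\le C_1/\sqrt v .
\]
Changing measure gives the exact identity
\[
q=e^{\Lambda(\beta)-\beta T}\,Q,\qquad Q=\E\big[e^{-\beta Y}\one[Y\ge0]\big].
\]
The output equals $e^{\Lambda(\beta)-\beta T}\,G$, where $G=m(\beta\sigma)$, up to a factor $1\pm O(1/n)$. As $1/n=O(1/\sqrt v)$, it suffices to compare $Q$ with $G$.

The function $y\mapsto e^{-\beta y}\one[y\ge0]$ is an average of indicators of intervals, and its mean under $\mathcal N(0,\sigma^2)$ is $G$. Therefore
\begin{equation}\label{eq:QG}
|Q-G|\le2C_1/\sqrt v .
\end{equation}
Dividing by $G=\Theta(1/(1+\beta\sigma))$ gives
\[
|Q/G-1|=O(\beta+1/\sqrt v)=O\big((1+t)/\sqrt v\big).
\]
The middle expression also shows that $Q/G=O(1)$.

It remains to prove $Q/G=\Omega(1)$. For $0<\ell\le\sigma$, the Gaussian gives the interval $[0,\ell]$ probability at least $\ell/(5\sigma)$. Choose a constant $\ell$ large enough that $\ell/(5\sigma)\ge3C_1/\sqrt v$. There are two cases.

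\emph{Case 1: $\sigma\ge\ell$.} Then $\Pr[0\le Y\le\ell]\ge C_1/\sqrt v$, so $Q\ge e^{-\ell}C_1/\sqrt v$. Together with (\ref{eq:QG}) this yields $G\le(1+2e^\ell)Q$.

\emph{Case 2: $\sigma<\ell$.} Then $v=\Theta(1)$. The centered variable $X=H-\Lambda'(\beta)$ satisfies $\E[X^2]=\Theta(1)$ and $\E[X^4]=\Lambda^{(4)}(\beta)+3\sigma^4=O(1)$. By H\"older's inequality,
\[
\E[\max(X,0)]=\tfrac12\E|X|\ge\tfrac12\,\E[X^2]^{3/2}/\E[X^4]^{1/2}=\Omega(1).
\]
The Paley--Zygmund and Chebyshev inequalities then give positive constants $c',C'$ such that $\Pr[c'\le X\le C']=\Omega(1)$. Since $|X-Y|\le1/n\le c'$, we get $Q=\Omega(1)$. As $G\le1/2$, the proof is complete. \qed

\subsection{Proofs of Theorems~\ref{thm:count-informal} and~\ref{thm:regular-informal}.}

Take $\gamma=1/4$. Approximate the extreme eigenvalues of $A$, and choose a positive rational multiple $J$ of $A$ with $1/2\le w(J)\le3/4$. Then $\|J\|=\Theta(1)$, so $v=r\|J\|^2=\Theta(r)$. The event $p\ge\theta$ is the event $H\ge t\sqrt v$.

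By Lemma~\ref{lem:real} we have $\Lambda'(1)\ge c_0v$. So Theorem~\ref{thm:count} applies whenever $t\le c_0\sqrt v$, and this range includes all $t\le c\sqrt r$ for a suitable constant $c$. If $t\le\sqrt r/\log^\alpha n$, the exponent in the running time is $O(1+1/\alpha)$. This proves Theorem~\ref{thm:count-informal}.

Finally, $\tau=\|J\|^2\max_i\Inf_i(p)/\|A\|^2$ and $\|J\|\le1$. This gives the second part of Theorem~\ref{thm:regular-informal}. \qed

\begin{thebibliography}{GKMSVV11}\small
\bibitem[AJKPV22]{AJKPV22} N. Anari, V. Jain, F. Koehler, H. T. Pham and T.-D. Vuong. Entropic independence: optimal mixing of down-up random walks. STOC 2022.
\bibitem[Bar16]{Bar16} A. Barvinok. \emph{Combinatorics and Complexity of Partition Functions}. Springer, 2016.
\bibitem[BB19]{BB19} R. Bauerschmidt and T. Bodineau. A very simple proof of the LSI for high temperature spin systems. \emph{J. Funct. Anal.} 276, 2019.
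\bibitem[BL76]{BL76} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} 22, 1976.
\bibitem[BR60]{BR60} R. R. Bahadur and R. Ranga Rao. On deviations of the sample mean. \emph{Ann. Math. Statist.} 31, 1960.
\bibitem[DDS13]{DDS13} A. De, I. Diakonikolas and R. A. Servedio. Deterministic approximate counting for degree-2 polynomial threshold functions. ECCC TR13-172, 2013.
\bibitem[DS14]{DS14} A. De and R. A. Servedio. Efficient deterministic approximate counting for low-degree polynomial threshold functions. STOC 2014.
\bibitem[EKZ22]{EKZ22} R. Eldan, F. Koehler and O. Zeitouni. A spectral condition for spectral gap: fast mixing in high-temperature Ising models. \emph{Probab. Theory Related Fields} 182, 2022.
\bibitem[Fel71]{Fel71} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.
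\bibitem[GKK24]{GKK24} A. Galanis, A. Kalavasis and A. V. Kandiros. On sampling from Ising models with spectral constraints. arXiv:2407.07645.
\bibitem[GKMSVV11]{GKMSVV11} P. Gopalan, A. Klivans, R. Meka, D. \v Stefankovi\v c, S. Vempala and E. Vigoda. An FPTAS for \#Knapsack and related counting problems. FOCS 2011.
\bibitem[GSV26]{GSV26} A. Galanis, D. \v Stefankovi\v c and E. Vigoda. Critical window for approximate counting in dense Ising models. arXiv:2603.21406.
\bibitem[KR18]{KR18} D. Kane and S. Rao. A PRG for Boolean PTF of degree 2 with seed length subpolynomial in $\eps$ and logarithmic in $n$. CCC 2018.
\bibitem[LS59]{LS59} V. P. Leonov and A. N. Shiryaev. On a method of calculation of semi-invariants. \emph{Theory Probab. Appl.} 4, 1959.
\bibitem[MR26]{MR26} A. Montanari and M. Ren. Free energy of Ising models under a spectral condition. arXiv:2608.06500.
\bibitem[MS12]{MS12} J. A. Mingo and R. Speicher. Sharp bounds for sums associated to graphs of matrices. \emph{J. Funct. Anal.} 262, 2012.
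\bibitem[MZ13]{MZ13} R. Meka and D. Zuckerman. Pseudorandom generators for polynomial threshold functions. \emph{SIAM J. Comput.} 42, 2013.
\bibitem[Pis81]{Pis81} G. Pisier. Remarques sur un r\'esultat non publi\'e de B. Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, 1980--81.
\bibitem[PR17]{PR17} V. Patel and G. Regts. Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials. \emph{SIAM J. Comput.} 46, 2017.
\bibitem[Rus77]{Rus77} S. Ruscheweyh. Linear operators between classes of prestarlike functions. \emph{Comment. Math. Helv.} 52, 1977.
\bibitem[Rus82]{Rus82} S. Ruscheweyh. \emph{Convolutions in Geometric Function Theory}. Presses de l'Universit\'e de Montr\'eal, 1982.
\bibitem[ST21]{ST21} R. A. Servedio and L.-Y. Tan. Deterministic approximate counting of polynomial threshold functions via a derandomized regularity lemma. RANDOM 2021.
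\bibitem[Yan78]{Yan78} M. Yannakakis. Node- and edge-deletion NP-complete problems. STOC 1978.
\bibitem[Yi26]{Yi26} Z. Yi. Diffuse Gaussian truncation for deterministic approximate counting. arXiv:2609.04079.
\bibitem[YZ26]{YZ26} Y. Yin and X. Zhang. Deterministic approximate counting beyond bounded degree. arXiv:2611.41741.
\end{thebibliography}

\appendix

\section{Definitions and Background}\label{app:background}

\subsection{Facts from complex analysis.}

For power series $f=\sum f_au^a$ and $g=\sum g_au^a$, write $f*g=\sum f_ag_au^a$. Let $\mathcal G$ be the class of zero-free holomorphic functions $G$ on the open unit disc $\D$ that satisfy $\Re(uG'(u)/G(u))\ge-1/4$.

\begin{theorem}[\cite{Rus77}; see {\cite[Chapter~2, Theorem~2.4]{Rus82}}]\label{thm:rus}
Let $\varphi$ be holomorphic on $\D$, with $\varphi(0)=1$ and $\varphi*(1-u)^{-1/2}\in\mathcal G$. Then $\varphi*G\in\mathcal G$ for every $G\in\mathcal G$. Moreover, for every holomorphic $h$ on $\D$, all values of $(\varphi*(hG))/(\varphi*G)$ lie in the closed convex hull of $h(\D)$.
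\end{theorem}

In the usual terminology, the hypotheses say that $uG(u)/G(0)$ is starlike of order $3/4$ and that $u\varphi(u)$ is prestarlike of order $3/4$.

\begin{fact}[Carath\'eodory]\label{fact:cara}
If $f(z)=\sum_{k\ge1}f_kz^k$ is holomorphic on a neighborhood of $\{|z|\le R\}$ and $\Re f\le C$ on that disc, then $|f_k|\le2C/R^k$.
\end{fact}

\subsection{Facts from probability.}

The Kolmogorov distance $\dk$ between two real random variables is the supremum of the absolute difference of their distribution functions.

\begin{fact}[\cite{BL76}]\label{fact:bl}
If $y$ has density $e^{-V}$ with $\nabla^2V\succeq\eta I$ for some $\eta>0$, then $\Var(f(y))\le\E|\nabla f(y)|^2/\eta$ for every smooth $f$.
\end{fact}

\begin{fact}[\cite{LS59}]\label{fact:ls}
Let $X_1,\dots,X_{2k}$ be bounded random variables. The joint cumulant of $X_1X_2,\dots,X_{2k-1}X_{2k}$ equals $\sum_\pi\prod_{S\in\pi}\kappa(X_i:i\in S)$. Here $\kappa$ denotes the joint cumulant, and $\pi$ ranges over the partitions of $[2k]$ whose blocks, together with the pairs $\{2i-1,2i\}$, form a connected hypergraph.
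\end{fact}

\begin{fact}[Esseen; see {\cite[Section~XVI.3]{Fel71}}]\label{fact:esseen}
For a centered random variable $X$ and any $\sigma,\xi_0>0$,
\[
\dk(X,\mathcal N(0,\sigma^2))\le\frac1\pi\int_{-\xi_0}^{\xi_0}\frac{|\E[e^{i\xi X}]-e^{-\sigma^2\xi^2/2}|}{|\xi|}\,d\xi+\frac{4}{\sigma\xi_0}.
\]
\end{fact}

\section{Hardness beyond the range of the algorithms}\label{app:hard}

For every fixed $\gamma>0$, it is NP-hard to approximate $Z(J)$ over matrices of width less than $1+\gamma$, even within a factor $2^{\Omega(n)}$ \cite[Theorem~1.1]{GKK24}. So the constant $1$ in Theorem~\ref{thm:mgf-informal} is sharp, unless NP can be decided in time $n^{O(\log\log n)}$. The next observation gives the same conclusion for the range in Theorem~\ref{thm:count-informal}, up to a constant factor.

\begin{proposition}
Given $p$ and a threshold $\theta=\E[p]+t\sqrt{\Var(p)}$ with $0\le t\le3\sqrt r$, it is NP-hard to decide whether $\Pr[p(x)\ge\theta]>0$.
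\end{proposition}

\begin{proof}
Max-Cut is NP-hard on $3$-regular graphs \cite{Yan78}. For such a graph with edge set $E$, let $p(x)=-\sum_{\{i,j\}\in E}x_ix_j$. Then $\Var(p)=|E|$ and $\|A\|=3$, so $r=|E|/9$. The cut defined by $x$ has at least $k$ edges exactly when $p(x)\ge2k-|E|$. Only the values $|E|/2\le k\le|E|$ are nontrivial, and for them $0\le t\le\sqrt{|E|}=3\sqrt r$.
\end{proof}

\end{document}
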